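\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\VD[1]{\mathrm{p\text{-}VD}_{\mathrm{#1}}}
\newcommand\pAC{\mathrm{para\text{-}AC}^{0}}
\newcommand\pACup{\mathrm{para\text{-}AC}^{0\uparrow}}
\newcommand\DT{\mathrm{DT}}

\title{On the Circuit Depth of Vertex Deletion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every first-order sentence defines a vertex deletion problem: Can the sentence be made true by removing at most $k$ vertices? Bannach, Chudigiewitsch, and Tantau divided the quantifier patterns of such sentences into three groups, according to whether circuits of size $f(k)\cdot n^{O(1)}$ solve the problems in constant depth, solve them only in a depth that grows with~$k$, or face a $\mathrm W[2]$-hard problem. We determine the optimal depth for every pattern, on basic, undirected, and directed graphs and on arbitrary structures. There are exactly four cases: The depth is $\Theta(1)$, $\Theta(\log k)$, or $\Theta(k)$, or no function of~$k$ suffices. All lower bounds are unconditional. Sentences with a single universal quantifier never need more than logarithmic depth, whereas the sentence ``every edge lies in a triangle'' needs linear depth. The latter follows from a new size--depth tradeoff for evaluating a network of $k$ lookup tables, whose exponent is tight for the deletion problem up to a logarithmic factor.
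\end{abstract}

\section{Introduction}

A common way of measuring how far a graph is from having some property is to count the vertices that must be removed to establish it. When this number~$k$ is small, we can often compute it in time $f(k)\cdot n^{O(1)}$ by a simple loop: Find a violation of the property, delete one of the vertices involved, and repeat. This paper is about whether the $k$ iterations of that loop can be carried out in parallel.

Consider three target properties: ``there is no edge,'' ``every vertex has at least three neighbors,'' and ``every edge lies in a triangle.'' The first yields the vertex cover problem. All its violations are visible at the start, and it can be solved in constant parallel time~\cite{BST15}. For the other two, a deletion can create new violations, so each iteration seems to have to wait for the previous one. We will see that this impression is wrong for the second property and right for the third.

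All three properties are first-order definable, with the quantifier patterns $aa$, $aeee$, and $aae$, where $a$ stands for $\forall$ and $e$ for~$\exists$. Fomin, Golovach, and Thilikos~\cite{FGT20} showed that all patterns in $e^*a^*e^*$ lead to fixed-parameter tractable deletion problems. Bannach, Chudigiewitsch, and Tantau~\cite{BCT24} refined this to a trichotomy in terms of circuits of size $f(k)\cdot n^{O(1)}$. For some patterns, constant depth suffices. For the other patterns in $e^*a^*e^*$, constant depth does not suffice, but depth $O(k)$ does. All remaining patterns contain $aea$ and can express $\mathrm W[2]$-hard problems.

The trichotomy raises two questions. First, where between constant and linear does the depth for the middle group lie? Second, is the answer the same for all patterns in this group and for all kinds of graphs?

\paragraph*{Our Contributions.}
We determine the depth up to a constant factor for every pattern and for each kind of input considered in~\cite{BCT24}; see Table~\ref{table}. The middle group splits into two, and the dividing line is the pattern $aae$ for all kinds of inputs.

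\begin{table}[ht]
\caption{Upper part: the depth that circuits of size $f(k)\cdot n^{O(1)}$ need for the hardest deletion problems with pattern~$p$, where $\preceq$ is the subsequence order. The first row is from~\cite{BCT24}. Lower part: the exponent of~$n$ in the size of depth-$d$ circuits for these problems. Here $d\ge C$ for a constant~$C$ that depends on the sentence.}
\label{table}
\medskip
\centering\small
\begin{tabular}{llll}
\toprule
Depth & Basic graphs & Undirected graphs & Directed graphs, structures\\
\midrule
$\Theta(1)$ & $p\preceq e^*a^*$ or $p\preceq eae$ & $p\preceq e^*a^*$ or $p\preceq ae$ & $p\preceq e^*a^*$\\
$\Theta(\log k)$ & ($eeae$ or $aee$) $\preceq p\preceq e^*ae^*$ & ($eae$ or $aee$) $\preceq p\preceq e^*ae^*$ & $ae\preceq p\preceq e^*ae^*$\\
$\Theta(k)$ & $aae\preceq p\preceq e^*a^*e^*$ & $aae\preceq p\preceq e^*a^*e^*$ & $aae\preceq p\preceq e^*a^*e^*$\\
none & $aea\preceq p$ & $aea\preceq p$ & $aea\preceq p$\\
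\bottomrule
\end{tabular}

\medskip
\begin{tabular}{lll}
\toprule
Row & Exponent at least & Exponent at most\\
\midrule
$\Theta(\log k)$ & $\Omega(k^{1/(2d)})$ & $O(k^{C/d})$\\
$\Theta(k)$ & $\Omega\bigl((k/d)/\log(2+k/d)\bigr)$ & $O(1+k/d)$\\
none & $k/8$ & $k+O(1)$\\
\bottomrule
\end{tabular}
\end{table}

Two results carry the classification. The first is an algorithm of depth $O(\log k)$ for all patterns with a single universal quantifier, an exponential improvement over the search tree. The second, and the main technical result, is a lower bound of $\Omega(k)$ on the depth for the pattern $aae$ on basic graphs (undirected graphs without self-loops). It holds for every function~$f$ and every polynomial in the size bound, and it shows that the search tree has optimal depth.

The lower bounds in the second and fourth rows are not new in substance. They follow by combining theorems of Rossman~\cite{Ros08,Ros24} with small variations of the reductions in~\cite{BCT24}, and we include the arguments for completeness.

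\paragraph*{Related Work.}
The parameterized circuit classes we use were studied by Bannach, Stockhusen, and Tantau~\cite{BST15} and by Chen and Flum~\cite{CF16}. A classification of weighted definability problems by quantifier patterns appears in~\cite{BCT23}.

The closest earlier depth lower bounds concern reachability within $k$ steps. Beame, Impagliazzo, and Pitassi~\cite{BIP98} proved that polynomial-size circuits need depth $\Omega(\log\log k)$, and Rossman~\cite{Ros18} proved the optimal bound $\Omega(\log k)$. Size--depth tradeoffs are given in~\cite{COST16,Ros24}. Because of repeated squaring, reachability cannot give more than a logarithmic bound. Lower bounds for clique and similar problems~\cite{Ros08,Chu26} concern problems that are presumably not fixed-parameter tractable at all. For the evaluation problems on acyclic graphs that we need, strong depth bounds are known in monotone and other restricted models~\cite{RM99,Cha13}.

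Our lower bound takes two ideas from Rossman's work on the clique problem~\cite{Ros08}: planting a structure in a random input, and looking at the first partial conjunction that depends on too much of it. The new ingredient is a way of charging progress through the planted structure to the \emph{depth} of the circuit.

\paragraph*{Organization of this Paper.}
Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:basic} treats basic graphs and contains the algorithms, which work for all structures. Sections~\ref{sec:undir} and~\ref{sec:dir} treat the other kinds of inputs. The lower bound for table evaluation is proved in the technical appendix.

\section{Background in Descriptive and Circuit Complexity}
\label{sec:background}

\paragraph*{Terminology from Finite Model Theory.}
Structures are finite, relational, and nonempty. We write $[n]=\{1,\dots,n\}$, and $\mathcal A\setminus S$ for the substructure of $\mathcal A$ induced on the elements outside~$S$. A directed graph has one binary relation~$\sim$. It is \emph{undirected} if $\sim$ is symmetric, and \emph{basic} if $\sim$ is also irreflexive. The \emph{pattern} of a prenex sentence is its quantifier prefix, read as a word over $\{a,e\}$. We write $p\preceq q$ if $p$ is a subsequence of~$q$, or of some word in~$q$ when $q$ is a regular expression.

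\begin{problem}[Vertex deletion for a sentence $\phi$]\hfil\\
\emph{Instance:} A structure $\mathcal A$ with universe $[n]$ and a number $k$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Does $\mathcal A\setminus S\models\phi$ hold for some set $S$ of at most $k$ elements?
\end{problem}

As in~\cite{BCT24}, $\VD{arb}(p)$ is the class of these problems for sentences with pattern~$p$. The subscripts ``dir,'' ``undir,'' and ``basic'' restrict the inputs to the respective graphs. Upper bounds carry over to subsequences of~$p$ and to more restricted inputs. Lower bounds carry over in the opposite directions.

\paragraph*{Terminology from Circuit Complexity.}
Circuits consist of \textsc{and} and \textsc{or} gates of unbounded fan-in on top of literals. Their size is the number of gates and wires. A structure is given by the bit tables of its relations. Logarithms are binary.

A problem \emph{has depth $\delta(k)$} if it has circuits of depth $\delta(k)$ and size $f(k)\cdot n^{O(1)}$ for a computable~$f$. The class $\pAC$ consists of the problems of constant depth, and $\pACup$ of those whose depth is some computable function of~$k$. Counting the ones in a bit string up to a computable function of~$k$ is possible in $\pAC$~\cite{BST15}.

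For lower bounds, let $\eta_Q(k,d)$ be the infimum of all $\eta\ge1$ such that the instances of~$Q$ with parameter~$k$ can be decided by circuits of depth at most~$d$ and size $O(n^\eta)$. Here $k$ and $d$ are fixed, the hidden constant may depend on them, and no uniformity is required. We say that $Q$ \emph{needs depth $\Omega(\delta(k))$} if for every~$c$ there is an $\varepsilon>0$ such that $\eta_Q(k,d)>c$ for all large~$k$ and all $d\le\varepsilon\delta(k)$. A class \emph{has depth $\Theta(\delta(k))$} if all its members have depth $O(\delta(k))$ and one of them needs depth $\Omega(\delta(k))$.

\section{Basic Graphs}
\label{sec:basic}

We state the classification first, then the individual bounds from which it follows.

\begin{theorem}[Depth Tetrachotomy for $\VD{basic}(p)$]\label{thm:basic}
For every pattern~$p$, the class $\VD{basic}(p)$
\begin{enumerate}
\item has constant depth, if $p\preceq eae$ or $p\preceq e^*a^*$;
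\item has depth $\Theta(\log k)$, if $p\preceq e^*ae^*$ and $p$ contains $eeae$ or $aee$;
\item has depth $\Theta(k)$, if $aae\preceq p\preceq e^*a^*e^*$;
\item is not contained in $\pACup$, if $aea\preceq p$.
\end{enumerate}
\end{theorem}

The cases are exhaustive. A pattern without $aea$ lies in $e^*a^*e^*$. If it also avoids $aae$, it lies in $e^*a^*$ or equals $e^iae^j$ with $j\ge1$. Among the latter, only $ae$ and $eae$ avoid both $eeae$ and $aee$.

\begin{lemma}[Detailed Bounds]\label{lem:detailed}
In the following, $2\le b\le k$, and hidden constants depend only on the sentence.
\begin{enumerate}
\item $\VD{basic}(eae)$ and $\VD{arb}(e^*a^*)$ are contained in $\pAC$.
\item Problems in $\VD{arb}(e^*ae^*)$ have circuits of depth $O(\log k/\log b)$ and size $f(k)\cdot n^{b+O(1)}$.
\item Problems in $\VD{arb}(e^*a^*e^*)$ have circuits of depth $O(k/b)$ and size $f(k)\cdot n^{b+O(1)}$.
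\item $\VD{basic}(aee)$ and $\VD{basic}(eeae)$ each contain a $Q$ with $\eta_Q(k,d)=\Omega(k^{1/(2d)})$.
\item $\VD{basic}(aae)$ contains a $Q$ with $\eta_Q(k,d)=\Omega\bigl((k/d)/\log(2+k/d)\bigr)$.
\item $\VD{basic}(aea)$ contains a $Q$ with $\eta_Q(k,d)\ge k/8$.
\end{enumerate}
\end{lemma}

The upper bounds of the theorem are the case $b=2$. For the lower bounds, suppose $\eta_Q(k,d)\le c$ with $c\ge2$. Then item~4 gives $d=\Omega(\log k/\log c)$, item~5 gives $d=\Omega(k/(c\log c))$, and item~6 gives $k\le8c$. The lemma also yields the lower part of Table~\ref{table}, except for the bound $k+O(1)$, which comes from trying all deletion sets. Item~1 is proved in~\cite{BCT24}; we prove the others in order.

\paragraph*{Upper Bounds.}
With a single universal quantifier, there is no choice about what to delete. The difficulty is that the fate of an element may depend on many others. We first reduce their number to a function of~$k$, after which pointer jumping applies.

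\begin{lemma}\label{lem:log-upper}
Problems in $\VD{arb}(e^*ae^*)$ have circuits of depth $O(\log k/\log b)$ and size $f(k)\cdot n^{b+O(1)}$ for $2\le b\le k$.
\end{lemma}

\begin{proof}
Let the sentence be $\exists\bar x\,\forall y\,\exists z_1\cdots\exists z_q\,\psi$, padded so that both existential blocks are nonempty. We treat all values $\bar c$ of $\bar x$ in parallel. For an element~$y$, let $H_y$ be the hypergraph of all sets $\{z_1,\dots,z_q\}$ for which $\psi(\bar c,y,\bar z)$ holds. A set \emph{hits} a hypergraph if it meets every edge. Define an increasing chain by
\[
S_0=\emptyset,\qquad S_{i+1}=\{y\mid S_i\text{ hits }H_y\},
\]
and let $S_\infty$ be its limit. By induction, every solution that uses $\bar c$ contains every~$S_i$. Conversely, each $y\notin S_\infty$ has an edge in $H_y$ that avoids $S_\infty$. So we have to test whether $S_\infty$ has at most $k$ elements and avoids~$\bar c$.

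\emph{Shrinking the hypergraphs.} We apply the standard degree-based kernelization for hitting set to each~$H_y$; see~\cite{BT20} for stronger constant-depth kernels. For $j=q-1,\dots,0$ in turn, call a $j$-element set \emph{heavy} if more than $k^{q-j}$ current edges contain it. Remove all edges that contain a heavy set, and add the heavy sets as edges. After this round, every $j$-element set lies in at most $k^{q-j}$ edges, which was also true for $j=q$ at the start.

A round does not change which sets $S$ of size at most~$k$ hit the hypergraph. A set that hits the new hypergraph clearly hits the old one. If $S$ hits the old one but misses a heavy set~$X$, then every edge containing $X$ contains $X\cup\{v\}$ for some $v\in S$. There are at most $k\cdot k^{q-j-1}$ such edges, a contradiction.

The final hypergraph $K_y$ has at most $k^q$ edges, which cover at most $m=qk^q$ elements. For $i\in[m]$, let $\nu_i(y)$ be the $i$th smallest of these elements, or $y$ if there are fewer than~$i$. The \emph{type} of~$y$ is the hypergraph on $[m]$ obtained from $K_y$ by replacing each element with its rank. All of this only requires counting up to a function of~$k$, so it takes constant depth and size $f(k)\cdot n^{O(1)}$.

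Define an increasing chain $S'_i$ like $S_i$, but with $K_y$ in place of $H_y$. The two chains agree up to and including their first member with more than $k$ elements. Hence $|S'_{k+1}|>k$ implies $|S_\infty|>k$. Otherwise, two consecutive sets among $S_0,\dots,S_{k+1}$ are equal and $S'_{k+1}=S_\infty$. It therefore suffices to compute $S'_{k+1}$.

\emph{Pointer jumping.} For a word $w$ over $[m]$, let $\nu_w$ be the corresponding composition of the maps~$\nu_i$. Composing $b$ maps on $[n]$ takes depth two and size $O(bn^{b+1})$. Thus $\lceil\log k/\log b\rceil$ rounds compute all $\nu_w$ with $|w|\le k$. By induction on~$i$, the types of the elements $\nu_w(y)$ with $|w|<i$ determine whether $y\in S'_i$. For $i=k+1$, the number of bits in these types is bounded in terms of~$k$, so a disjunctive normal form finishes the computation.
\end{proof}

\begin{lemma}\label{lem:lin-upper}
Problems in $\VD{arb}(e^*a^*e^*)$ have circuits of depth $O(k/b)$ and size $f(k)\cdot n^{b+O(1)}$ for $2\le b\le k$.
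\end{lemma}

\begin{proof}
We run the search tree of~\cite{FGT20,BCT24}, $b$ levels at a time. Let the sentence be $\exists\bar x\,\forall y_1\cdots\forall y_g\,\exists\bar z\,\psi$ with nonempty blocks. In parallel, fix values $\bar c$ for $\bar x$ and a sequence $\sigma\in[g]^k$. In step~$i$, find the first tuple $\bar y$ of remaining elements that has no remaining witness~$\bar z$, and delete its $\sigma_i$th entry. If there is no such tuple, do nothing. Every solution that extends the deletions so far must contain an entry of the tuple. So the instance is positive if and only if some run keeps $\bar c$ and ends without a violation.

Given the deletions so far, each of the $(n+1)^b$ candidates for the outcomes of the next $b$ steps can be verified by a conjunction of $b$ first-order conditions. Hence $b$ steps take constant depth.
\end{proof}

\paragraph*{Lower Bounds.}
The logarithmic bounds come from reachability along disjoint paths.

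\begin{fact}[{Rossman~\cite[Theorem 1.6 and the remark following it]{Ros24}}]\label{fact:reach}
Consider directed graphs with layers $V_0,\dots,V_r$ of $m$ vertices each, in which arcs lead from one layer to the next and all in-degrees and out-degrees are at most one. Fix $v_0\in V_0$ and $v_r\in V_r$. For fixed $r$ and $d\le\log r$, circuits of depth $d+1$ that decide whether $v_0$ reaches $v_r$ have size $m^{\Omega(r^{1/(2d)})}$, where the hidden constant is absolute.
\end{fact}

We prepare such a graph as follows, setting $k=r+1$. Add a vertex $v_{-1}$ with an arc to~$v_0$. Call the vertices present so far \emph{path vertices,} and let $R$ be the set of those that reach~$v_r$. Then $R$ is a path ending in~$v_r$, and $|R|\le k$ if and only if $v_0$ does not reach~$v_r$. Give every path vertex a private directed triangle. If a path vertex other than $v_r$ has no outgoing arc, add an arc from it to the first vertex of its triangle.

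In the resulting graph~$P$, the vertex $v_r$ has no out-neighbor and all others have exactly one. Therefore:
\begin{equation}\label{eq:forced}
\parbox{0.85\textwidth}{If every vertex of $P\setminus S$ has an out-neighbor, then $R\subseteq S$. Every vertex of $P\setminus R$ has an out-neighbor.}
\end{equation}
We also fix a coloring of $P$ by $\mathbb Z_3$, independent of the input, in which the color increases by one along every arc.

\begin{lemma}\label{lem:log-lower}
$\VD{basic}(aee)$ and $\VD{basic}(eeae)$ each contain a $Q$ with $\eta_Q(k,d)=\Omega(k^{1/(2d)})$.
\end{lemma}

\begin{proof}
The sentences and gadgets are adapted from~\cite{BCT24}. In both cases we build a graph that has a solution of size at most~$k$ if and only if $|R|\le k$.

\emph{The pattern $aee$.} The sentence says that every vertex has two distinct neighbors. Forget the directions in~$P$, and join every path vertex without an incoming arc to the second vertex of its triangle. Now $v_r$ has degree one and all other path vertices have degree two. So the vertices of $R$ must be deleted one after the other. Afterwards, all degrees are at least two.

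\emph{The pattern $eeae$.} Encode the colors $0,1,2$ by the values $(1,0)$, $(0,1)$, $(1,1)$ of the pair $(x\sim c_1,\,x\sim c_2)$. Let $\mathrm{next}(x,y)$ say that $x\sim y$, that both vertices have a color, and that the color of~$y$ is that of $x$ plus one. The sentence is
\[
\exists c_1\exists c_2\forall x\exists y\,\bigl(x=c_1\lor x=c_2\lor\mathrm{next}(x,y)\bigr).
\]
Forget the directions in~$P$ and add two nonadjacent vertices $a_1,a_2$ whose neighborhoods encode the coloring. For $(c_1,c_2)=(a_1,a_2)$, the relation $\mathrm{next}$ is the arc relation of~$P$, and \eqref{eq:forced} applies.

For $m>k+12$, no other choice of $(c_1,c_2)$ works. Each color occurs at least $m$ times, and all vertices except $a_1,a_2$ have degree at most five. If $a_1\notin\{c_1,c_2\}$, then at most twelve vertices of color~$0$ could remain. The same holds for $a_2$ and color~$1$. Finally, $(c_1,c_2)=(a_2,a_1)$ reverses the arcs, so all $m-1$ vertices of $V_0\setminus\{v_0\}$ would have to be deleted.

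\emph{The bound.} For fixed~$k$, both graphs have $O(m)$ vertices and are computed in depth one and size $O(m^2)$. Circuits of depth~$d$ and size $O(n^\eta)$ for~$Q$ thus give circuits of depth $d+1$ and size $O(m^{2\eta})$ for reachability. For $d\le\log r$, apply Fact~\ref{fact:reach}. For larger~$d$, the claim holds because $\eta_Q\ge1$.
\end{proof}

For the linear bound we need a computation that repeated squaring cannot speed up. Its state will consist of so many registers that the circuit cannot enumerate all states, although each register is updated from only a constant number of others. The registers are wired by an expander.

\begin{fact}\label{fact:expander}
There are integers $\Delta,\lambda\ge3$ such that for every $s\ge1$ and $W=\lambda s$ there are sets $N(1),\dots,N(W)\subseteq[W]$ of size at most~$\Delta$ with $\bigl|\bigcup_{j\in E}N(j)\bigr|\ge20|E|$ whenever $|E|\le3s$.
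\end{fact}

This is standard. Let each $N(j)$ consist of $\Delta=40$ independent random elements. Some set $E$ of size $i\le3s$ fails with probability at most $\binom Wi\binom W{20i}(20i/W)^{40i}\le\bigl(O(i/W)\bigr)^{19i}$, which is at most $4^{-i}$ for large~$\lambda$. We fix such sets for every~$s$.

\begin{problem}[Table evaluation with $W=\lambda s$ registers, $D$ layers, and alphabet size $M$]\hfil\\
\emph{Instance:} A map $I$ from \emph{cells} to $[M]$. A cell is a triple $(t,j,y)$ with $t\in[D]$, $j\in[W]$, and $y\in[M]^{N(j)}$. The encoding has one bit for each statement ``$I(c)=v$.''\\
\emph{Question:} Let $v_0=(1,\dots,1)\in[M]^W$ and $v_t(j)=I(t,j,v_{t-1}|_{N(j)})$. Is $v_D=(1,\dots,1)$?
\end{problem}

\begin{lemma}\label{lem:tables}
Fix $s,d\ge1$, and let $h=\lceil\log 3s\rceil+2$ and $D=dh+1$. For all sufficiently large~$M$, no circuit of depth at most~$d$ and size at most $M^s$ solves table evaluation.
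\end{lemma}

\begin{proof}[Proof idea]
Plant a random computation in random tables. We show by induction on~$i$ that, once the first $ih$ layers are fixed, every gate of depth~$i$ is a decision tree of depth~$s$ on the planted cells of the later layers. A circuit that is chosen independently of the location of these cells is very unlikely to depend on many of them. A gate, however, may learn their location from the preceding layer.

To get around this, we witness a violation of the claim by at most $3s$ zeros of a conjunction, together with neighboring ones. Each zero has a short certificate, by induction. We merge the certificates in pairs and shorten them again, using up one layer per round. After $h$ layers, a single set of $s$ registers certifies all zeros, and $s$ registers say too little about the location of the later cells. The full proof is in Appendix~\ref{app}.
\end{proof}

\begin{lemma}\label{lem:lin-lower}
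$\VD{basic}(aae)$ contains a $Q$ with $\eta_Q(k,d)=\Omega\bigl((k/d)/\log(2+k/d)\bigr)$.
\end{lemma}

\begin{proof}
\emph{The formula.} We use the sentence for which a nonconstant lower bound was shown in~\cite{BCT24}:
\[
\forall x\forall y\exists z\,\bigl(x\sim y\to(x\sim z\land y\sim z)\bigr).
\]

\emph{The reduction.} Let $s$ satisfy $(D+1)W\le k$, where $W=\lambda s$ and $D$ is as in Lemma~\ref{lem:tables}. We first turn an instance~$I$ of table evaluation into Horn rules. The atoms are the triples $(t,j,v)$ with $0\le t\le D$, $j\in[W]$, and $v\in[M]$, an atom~$\bot$, and $k-(D+1)W$ padding atoms. There are three kinds of rules:
\begin{enumerate}
\item Each atom $(0,j,1)$ and each padding atom is the head of a rule with empty body.
\item For each cell $c=(t,j,y)$ and each $v\in[M]$, there is a rule with head $(t,j,v)$ and body $\{(t-1,j',y(j'))\mid j'\in N(j)\}$.
\item One rule has head $\bot$ and body $\{(D,j,1)\mid j\in[W]\}$.
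\end{enumerate}
A rule of the second kind is \emph{active} if $I(c)=v$; the others are always active. Let $F$ be the set of atoms derivable by active rules. It consists of the padding atoms, the atoms $(t,j,v_t(j))$, and, exactly if $I$ is a positive instance, the atom~$\bot$. So $|F|\le k$ if and only if $I$ is a negative instance.

The graph $G$ has a vertex for every atom. For every rule, with head $x$ and body~$B$, join $x$ to all of~$B$, and add $k+1$ \emph{rule vertices} that are joined to all of~$B$. Extend each edge created so far to a $5$-clique, using three new vertices. Finally, for each active rule, join its rule vertices to its head. The endpoints of such a final edge have exactly the body of the rule as their common neighborhood.

\emph{Forward direction.} Suppose $|F|\le k$, and delete~$F$. Each $5$-clique keeps at least three vertices, so its remaining edges lie in triangles. Any other remaining edge joins a rule vertex of an active rule to a head outside~$F$. Some atom of the body then lies outside~$F$ and completes a triangle.

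\emph{Backward direction.} Let $S$ be a solution with $|S|\le k$, and consider an active rule whose body lies in~$S$. One of its rule vertices remains. The edge from this vertex to the head cannot lie in a triangle of $G\setminus S$, so the head is in~$S$. Hence $F\subseteq S$ and $|F|\le k$.

\emph{The bound.} For fixed~$k$, the graph has $O(M^{\Delta+1})$ vertices. Every entry of its adjacency matrix is a constant or a bit of~$I$. Lemma~\ref{lem:tables} therefore gives $\eta_Q(k,d)\ge s/(\Delta+1)$. The condition $(D+1)W\le k$ holds if $\lambda s(\lceil\log3s\rceil+4)\le k/d$. Choosing the largest such~$s$ proves the claim. If there is none, then $k/d$ is bounded by a constant and $\eta_Q\ge1$ suffices.
\end{proof}

\begin{lemma}\label{lem:aea}
$\VD{basic}(aea)$ contains a $Q$ with $\eta_Q(k,d)\ge k/8$.
\end{lemma}

\begin{proof}
Rossman~\cite{Ros08} proved that, for fixed $k\ge3$, no circuits of constant depth and size $O(m^{k/4})$ decide whether an $m$-vertex graph has a $k$-clique. We compose a standard reduction to set cover (compare~\cite{CF16}) with the reduction from set cover in~\cite{BCT24}.

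\emph{The formula.} We use $\forall x\exists y\forall z\,\bigl(x\sim y\land\neg(x\sim z\land y\sim z)\bigr)$.

\emph{The reduction.} Take a set $A_{i,v}$ for each $i\in[k]$ and each vertex~$v$. An element $i\in[k]$ lies in all sets $A_{i,v}$. For $i<j$ and vertices $u,v$, an element $(i,j,u,v)$ lies in all $A_{i,u'}$ with $u'\ne u$, in all $A_{j,v'}$ with $v'\ne v$, and, if $u\sim v$, in $A_{i,u}$. A cover by $k$ sets picks one vertex for each~$i$, and such a choice is a cover exactly if it is a clique. Now create a $4$-cycle $A,A',A'',A'''$ for each set~$A$. For each element create $k+1$ vertices, adjacent to $A$ and $A'$ for all sets $A$ that contain it.

\emph{Correctness.} Edges at $A''$ or $A'''$ lie in no triangle. Deleting the vertices $A$ of a cover leaves such an edge at every remaining cycle vertex, and it gives every copy of an element an edge to some~$A'$ that lies in no triangle. Conversely, a solution leaves a copy of each element, so it deletes $A$ or $A'$ for some set $A$ containing that element.

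The graph has $O(m^2)$ vertices for fixed~$k$, and its adjacency matrix consists of constants and input bits. The claim follows.
\end{proof}

\section{Undirected Graphs}
\label{sec:undir}

Self-loops change the status of a single pattern, namely $eae$.

\begin{theorem}[Depth Tetrachotomy for $\VD{undir}(p)$]
For every pattern~$p$, the class $\VD{undir}(p)$
\begin{enumerate}
\item has constant depth, if $p\preceq ae$ or $p\preceq e^*a^*$;
\item has depth $\Theta(\log k)$, if $p\preceq e^*ae^*$ and $p$ contains $eae$ or $aee$;
\item has depth $\Theta(k)$, if $aae\preceq p\preceq e^*a^*e^*$;
\item is not contained in $\pACup$, if $aea\preceq p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~1 is proved in~\cite{BCT24}. By Lemma~\ref{lem:detailed}, only the lower bound for $eae$ remains. As in~\cite{BCT24}, we take the construction for $eeae$, drop $c_2$ and~$a_2$, and replace adjacency to them by a self-loop. Vertices of color~$0$ have no self-loop, so the argument of Lemma~\ref{lem:log-lower} again forces $c_1=a_1$. Then \eqref{eq:forced} applies and gives $\eta_Q(k,d)=\Omega(k^{1/(2d)})$ as before.
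\end{proof}

\section{Directed Graphs and Arbitrary Structures}
\label{sec:dir}

With directed edges, no colors are needed, and the pattern $ae$ also moves to the logarithmic case.

\begin{theorem}[Depth Tetrachotomy for $\VD{dir}(p)$ and $\VD{arb}(p)$]
For every pattern~$p$, each of the two classes
\begin{enumerate}
\item has constant depth, if $p\preceq e^*a^*$;
\item has depth $\Theta(\log k)$, if $ae\preceq p\preceq e^*ae^*$;
\item has depth $\Theta(k)$, if $aae\preceq p\preceq e^*a^*e^*$;
\item is not contained in $\pACup$, if $aea\preceq p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:detailed}, only the lower bound for $ae$ remains. Use the sentence $\forall x\exists y\,(x\sim y)$ on the graph~$P$. By \eqref{eq:forced}, there is a solution if and only if $|R|\le k$. The bound $\eta_Q(k,d)=\Omega(k^{1/(2d)})$ follows as in Lemma~\ref{lem:log-lower}.
\end{proof}

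\section{Conclusion}

We have determined, for every quantifier pattern, the depth that circuits of fixed-parameter size need for vertex deletion. Among the tractable patterns, only constant, logarithmic, and linear depth occur. The kind of input affects the border between the first two, but not the border between the last two.

If the exponent~$c$ in the circuit size is treated as a second variable, a gap remains: For $aae$, the optimal depth lies between $\Omega(k/(c\log c))$ and $O(k/c)$. A better analysis of our layered problem cannot close it. A register is determined by $O(s)$ values from the preceding $\Omega(\log s)$ layers, so circuits of size $M^{O(s)}$ can skip that many layers in constant depth. A second open question concerns individual sentences rather than patterns. Which growth rates between $\log k$ and $k$ occur as the optimal depth of a single deletion problem?

\begin{thebibliography}{99}
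\small
\bibitem{BCT23} M. Bannach, F. Chudigiewitsch, and T. Tantau. Existential second-order logic over graphs: Parameterized complexity. \emph{IPEC}, 2023. arXiv:2310.01134.
\bibitem{BCT24} M. Bannach, F. Chudigiewitsch, and T. Tantau. On the descriptive complexity of vertex deletion problems. \emph{MFCS}, 2024. arXiv:2406.18299.
\bibitem{BST15} M. Bannach, C. Stockhusen, and T. Tantau. Fast parallel fixed-parameter algorithms via color coding. \emph{IPEC}, 2015. arXiv:1509.06984.
\bibitem{BT20} M. Bannach and T. Tantau. Computing hitting set kernels by $\mathrm{AC}^0$-circuits. \emph{Theory of Computing Systems} 64, 2020.
\bibitem{BIP98} P. Beame, R. Impagliazzo, and T. Pitassi. Improved depth lower bounds for small distance connectivity. \emph{Computational Complexity} 7, 1998.
\bibitem{Cha13} S. M. Chan. Just a pebble game. ECCC TR13-042, 2013.
\bibitem{COST16} X. Chen, I. C. Oliveira, R. A. Servedio, and L.-Y. Tan. Near-optimal small-depth lower bounds for small distance connectivity. \emph{STOC}, 2016.
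\bibitem{CF16} Y. Chen and J. Flum. Some lower bounds in parameterized $\mathrm{AC}^0$. arXiv:1606.08014, 2016.
\bibitem{Chu26} N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.
\bibitem{FGT20} F. V. Fomin, P. A. Golovach, and D. M. Thilikos. On the parameterized complexity of graph modification to first-order logic properties. \emph{Theory of Computing Systems} 64, 2020.
\bibitem{Has86} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.
\bibitem{Nis91} N. Nisan. CREW PRAMs and decision trees. \emph{SIAM Journal on Computing} 20, 1991.
\bibitem{RM99} R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica} 19, 1999.
\bibitem{Ros08} B. Rossman. On the constant-depth complexity of $k$-clique. \emph{STOC}, 2008.
\bibitem{Ros18} B. Rossman. Formulas versus circuits for small distance connectivity. \emph{SIAM Journal on Computing} 47, 2018.
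\bibitem{Ros24} B. Rossman. Formula size-depth tradeoffs for iterated sub-permutation matrix multiplication. \emph{STOC}, 2024. arXiv:2406.16015.
\end{thebibliography}

\appendix
\section{Technical Appendix}
\label{app}

We prove Lemma~\ref{lem:tables}. The numbers $s$ and $d$, and hence $W$, $h$, and $D$, are fixed, while $M$ tends to infinity. Hidden constants may depend on $s$ and~$d$. ``Almost surely'' means with probability $1-o(1)$.

An \emph{input} is an instance of table evaluation. It has polynomially many cells. A Boolean function of the input is \emph{simple} if it has a circuit of depth at most~$a$ and size at most $M^a$. Here $a=a(s,d)$ is an integer large enough for the functions built in Section~\ref{app:induction}; the lemmas before that section hold for any fixed~$a$.

\subsection{Simple Functions Have Few Traces}

H{\aa}stad's switching lemma~\cite{Has86} concerns $p$-random restrictions, which leave each variable free with probability~$p$ and set it to a random bit otherwise. It says that a DNF or CNF of width~$K$, so restricted, has decision tree depth more than~$K$ with probability at most $(5pK)^K$. Applying it $a$ times with $p=M^{-1/a}$, once for each level of a circuit, gives the following.

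\begin{fact}\label{fact:switching}
For every constant $A$ there is a constant~$K$ such that, for large~$M$, a circuit of depth at most~$a$ and size at most~$M^a$ has decision tree depth at most~$K$ under a $(1/M)$-random restriction, except with probability $M^{-A}$.
\end{fact}

A \emph{patch} $\beta$ is a partial map from cells to~$[M]$. We write $I[\beta]$ for the input~$I$ overwritten by~$\beta$, and $\beta-c$ for $\beta$ without the cell~$c$. A nonempty patch $\beta$ is \emph{critical for $f$ at~$I$} if
\[
f(I[\beta])\ne f(I[\beta-c])\qquad\text{for every cell $c$ of~$\beta$.}
\]
This is a variant of Nisan's minimal sensitive blocks~\cite{Nis91}.

\begin{lemma}\label{lem:critical}
Let $f$ be simple, and let $A$ and $b\ge1$ be constants. For large~$M$, at all but an $M^{-A}$ fraction of the inputs, $f$ has at most $M^{3b}$ critical patches with $b$ cells.
\end{lemma}

\begin{proof}
Choose independent uniform inputs $I,I'$, and a set $R$ that contains each cell independently with probability $1/M$. Define $f^*\colon\{0,1\}^R\to\{0,1\}$ by evaluating $f$ on the input that agrees with $I'$ on the cells of~$R$ whose bit is one, and with $I$ everywhere else.

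The function $f^*$ can also be generated as follows. Choose independent uniform inputs $I^0,I^1$, and let one Boolean variable per cell select between them. Each input bit of~$f$ becomes a constant or a literal, so the depth and size do not grow. Apply a $(1/M)$-random restriction. Let $R$ consist of the free cells, let $I$ take the selected values outside~$R$ and those of $I^0$ on~$R$, and let $I'$ take the other values. By Fact~\ref{fact:switching}, for any constant~$A'$ there is a~$K$ such that the event~$\mathcal E$ that $f^*$ has decision tree depth more than~$K$ has probability at most $M^{-A'}$.

Say that a patch \emph{survives} if its cells lie in~$R$ and it agrees with~$I'$. Given~$I$, a patch with $b$ cells survives with probability $M^{-2b}$. A surviving patch is determined by its set~$B$ of cells. If it is critical at~$I$, then a decision tree for~$f^*$, run on the characteristic vector of~$B$, must query all of~$B$. The leaf reached therefore determines~$B$. So outside~$\mathcal E$, at most $2^K$ critical patches survive.

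Let $n(I)$ be the number of critical patches with $b$ cells at~$I$, and let $n_0=M^{O(1)}$ be the number of all patches with $b$ cells. Taking expectations for fixed~$I$, we get
\[
n(I)\,M^{-2b}\le2^K+n_0\Pr[\mathcal E\mid I].
\]
By Markov's inequality, the last term exceeds one for at most an $n_0M^{-A'}$ fraction of the inputs. This fraction is at most $M^{-A}$ for a suitable~$A'$. All other inputs satisfy $n(I)\le(2^K+1)M^{2b}\le M^{3b}$.
\end{proof}

A \emph{trace of $f$ at~$I$} is a sequence of patches $(\beta_1,\alpha_1,\dots,\beta_r,\alpha_r)$ such that
\begin{itemize}
\item $\alpha_i$ and $\beta_i$ have the same cells, and different indices use disjoint sets of cells;
\item $\beta_i$ is critical for $f$ at $I[\alpha_1]\cdots[\alpha_{i-1}]$.
\end{itemize}
Its \emph{length} is the total number of cells used.

\begin{lemma}\label{lem:traces}
Let $f$ be simple and let $A$ be a constant. For large~$M$, at all but an $M^{-A}$ fraction of the inputs, $f$ has at most $M^{5L}$ traces of length~$L$ for every $L\le3s$.
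\end{lemma}

\begin{proof}
Only polynomially many inputs differ from a given one in at most $3s$ cells. Apply Lemma~\ref{lem:critical} with a larger constant in place of~$A$. For all but an $M^{-A}$ fraction of the inputs~$I$, its bound then holds for all $b\le3s$ and at all inputs that differ from $I$ in at most $3s$ cells. At such an~$I$, the number of traces with patch sizes $b_1,\dots,b_r$ is at most $\prod_iM^{3b_i}M^{b_i}=M^{4L}$. There are at most $2^L$ sequences of sizes.
\end{proof}

\subsection{A Planted Computation}

Choose a uniform input~$T$ and uniform vectors $u_1,\dots,u_D\in[M]^W$, all independently, and let $u_0=(1,\dots,1)$. The cells $(t,j,u_{t-1}|_{N(j)})$ are called \emph{marked}. We use the following notation.
\begin{itemize}
\item $X(t,t']$ is the set of marked cells in the layers $t+1,\dots,t'$. It is determined by $u_t,\dots,u_{t'-1}$.
\item For $v\in[M]^W$, the patch $t\gets v$ writes $v(j)$ into the $j$th marked cell of layer~$t$, for every~$j$.
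\item $f^t(I)=f(I[1\gets u_1]\cdots[t\gets u_t])$ is $f$ with the first $t$ steps of the computation planted.
\item $\DT_X(f)$ is the least depth of a decision tree that computes $f$ on the inputs that agree with~$T$ outside~$X$. A query returns the value of one cell of~$X$.
\end{itemize}
Fixing the values of some cells of $X$ does not increase the decision tree depth. The depth of a conjunction or disjunction of two functions is at most the sum of their depths. A trace is \emph{long} if its length~$L$ satisfies $s<L\le3s$.

\begin{lemma}\label{lem:greedy}
If $s<\DT_X(f)\le2s$, then $f$ has a long trace at~$T$ with all cells in~$X$.
\end{lemma}

\begin{proof}
We build the trace step by step. When its length is~$L$, we maintain that $f$, with $\alpha_1,\dots,\alpha_{i-1}$ fixed, needs decision trees of depth more than $s-L$ on the unused cells of~$X$.

While $L\le s$, this restricted function is not constant. Put $I=T[\alpha_1]\cdots[\alpha_{i-1}]$ and choose an inclusion-minimal patch $\beta_i$ on the unused cells with $f(I[\beta_i])\ne f(I)$. It is critical by minimality. A decision tree for $f$ must query all its cells on $I[\beta_i]$, so it has at most $2s$ cells. Since a decision tree could start by querying these cells, some assignment $\alpha_i$ to them maintains the invariant. We stop as soon as $L>s$, at which point $L\le3s$.
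\end{proof}

The next lemma is the only place where expansion is used.

\begin{lemma}\label{lem:hidden}
Let $1\le t<t'\le D$ and $X=X(t,t']$. Let $\mathcal F$ be a family of $O(M^{12s})$ simple functions that is determined by the vectors $u_i$ with $i\notin\{t,\dots,t'-1\}$. Almost surely, the following hold.
\begin{enumerate}
\item No member of $\mathcal F$ has a long trace at~$T$ with all cells in~$X$.
\item If $\DT_X(f_i)\le s$ for all $i\in[m]$ and all initial conjunctions $f_1\land\dots\land f_i$ belong to~$\mathcal F$, then $\DT_X(f_1\land\dots\land f_m)\le s$. The same is true for disjunctions.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the vectors that determine~$\mathcal F$. By Lemma~\ref{lem:traces} with $A=12s+1$, almost surely every member has at most $M^{5L}$ traces of each length $L\le3s$ at~$T$. Condition on such a~$T$. The vectors $u_t,\dots,u_{t'-1}$ are still independent and uniform.

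The cells of a given trace of length~$L$ can lie in~$X$ only if they belong to $L$ different pairs $(\ell,j)$ with $t<\ell\le t'$. Requiring a cell $(\ell,j,y)$ to be marked prescribes $u_{\ell-1}$ on $N(j)$. By Fact~\ref{fact:expander}, applied to each layer, at least $20L$ entries are prescribed in total. So item~1 fails with probability at most
\[
O(M^{12s})\sum_{s<L\le3s}M^{5L}M^{-20L}=o(1).
\]
If item~2 fails, the first initial conjunction with $\DT_X>s$ has $\DT_X\le2s$. By Lemma~\ref{lem:greedy}, item~1 then fails as well. Disjunctions are treated in the same way.
\end{proof}

\subsection{One Level of the Circuit Costs $h$ Layers}
\label{app:induction}

Fix a circuit of depth at most~$d$ and size at most~$M^s$. We regard literals as gates of depth zero.

\begin{lemma}\label{lem:invariant}
For $0\le i\le d$, almost surely every gate $g$ of depth at most~$i$ satisfies $\DT_{X(ih,D]}(g^{ih})\le s$.
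\end{lemma}

\begin{proof}
A literal depends on one cell, which settles $i=0$. Let $i\ge1$, put $t_0=(i-1)h$ and $t_1=ih<D$, and suppose that the statement holds for $i-1$. Gates of depth less than~$i$ keep their bound when further marked cells are fixed.

Let $\mathcal G$ contain, for every \textsc{and} gate of depth~$i$, all initial conjunctions of its inputs, and for every \textsc{or} gate of depth~$i$, all initial conjunctions of its negated inputs. Then $|\mathcal G|\le M^s$. Every $G\in\mathcal G$ has at most $M^s$ conjuncts~$g$, and almost surely all of them satisfy
\begin{equation}\label{eq:ih}
\DT_{X(t_0,D]}(g^{t_0})\le s.
\end{equation}
It suffices to show that almost surely $\DT_{X(t_1,D]}(G^{t_1})\le s$ for all $G\in\mathcal G$.

Call a nonempty set~$Z$ of at most $3s$ patches \emph{small} if together they use at most $3s$ cells, all in $X(t_1,D]$, and give each cell at most two different values. There are only $DW$ marked cells, so there are $O(M^{6s})$ small sets. The collection of small sets is determined by $u_{t_1},\dots,u_{D-1}$.

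\begin{claim}\label{claim:certificate}
Almost surely, the following holds for all $G\in\mathcal G$ and all small~$Z$. If $G^{t_1}(T[z])=0$ for all $z\in Z$, then there is a set $J\subseteq[W]$ with $|J|\le s$ such that
\[
G^{t_1-1}(T[z][t_1\gets v])=0
\]
for all $z\in Z$ and all $v\in[M]^W$ that agree with $u_{t_1}$ on~$J$.
\end{claim}

\begin{proof}[Proof of the claim]
We define auxiliary functions, show that they all have shallow decision trees, and then find one among them that certifies the zeros in~$Z$.

\emph{The auxiliary functions.} For a partial vector $w\in[M]^J$ with $J\subseteq[W]$ and $|J|\le2s$, let $V(w)$ be the set of all $v\in[M]^W$ that extend~$w$ and have at most $2s$ entries different from~$1$ outside~$J$. There are $O(M^{2s})$ choices of~$w$, and $|V(w)|=O(M^{2s})$.

For $t_0<\ell<t_1$, $G\in\mathcal G$, and small $Z$ with $|Z|\le2^{\ell-t_0-1}$, we define a set $\mathcal H_\ell(G,Z)$ of expressions. Each of them involves the choice of one such~$w$, and it is \emph{faithful} if $w$ is a restriction of~$u_\ell$.
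\begin{itemize}
\item For $\ell=t_0+1$ and $Z=\{z\}$, the members are
\[
H(I)=\bigvee_{g\text{ conjunct of }G}\ \bigwedge_{v\in V(w)}\neg g^{t_0}(I[\ell\gets v][z]).
\]
\item For $\ell>t_0+1$, the members are
\[
H(I)=\bigwedge_{v\in V(w)}H'(I[\ell\gets v])\ \land\bigwedge_{v\in V(w)}H''(I[\ell\gets v]).
\]
Here $Z=Z'\cup Z''$ for nonempty, possibly equal, sets of size at most $2^{\ell-t_0-2}$, and $H'\in\mathcal H_{\ell-1}(G,Z')$ and $H''\in\mathcal H_{\ell-1}(G,Z'')$ are faithful.
\end{itemize}
By induction, $\mathcal H_\ell(G,Z)$ has $O(1)$ faithful members and $O(M^{2s})$ members in total.

\emph{They have shallow decision trees.} Order each $V(w)$ lexicographically. Let $\mathcal F_\ell$ consist of all initial conjunctions and initial disjunctions in the expressions displayed for layer~$\ell$, over all $G$ and~$Z$. These functions have constant depth and polynomial size, so they are simple. Counting the choices of $G$, of~$Z$, of the member, and of a position within the member gives
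\[
|\mathcal F_\ell|\le M^s\cdot O(M^{6s})\cdot O(M^{2s})\cdot O(M^{3s})=O(M^{12s}).
\]
The family $\mathcal F_\ell$ is determined by $u_1,\dots,u_{\ell-1}$ and $u_{t_1},\dots,u_{D-1}$. Indeed, the cells of the patch $\ell\gets v$ depend only on $u_{\ell-1}$, faithfulness is required only below layer~$\ell$, and at layer~$\ell$ all choices of $w$ are included.

So Lemma~\ref{lem:hidden} applies to $\mathcal F_\ell$ and $X(\ell,t_1]$. Assume from now on that its conclusion holds for every~$\ell$ and that \eqref{eq:ih} holds. We obtain
\begin{equation}\label{eq:shallow}
\DT_{X(\ell,t_1]}(H)\le s\qquad\text{for all }H\in\mathcal H_\ell(G,Z).
\end{equation}
For $\ell=t_0+1$, the innermost terms have decision tree depth at most~$s$ by~\eqref{eq:ih}, and we apply item~2 of the lemma twice. For larger~$\ell$, the conjuncts have decision tree depth at most~$s$ by \eqref{eq:shallow} for $\ell-1$, and we apply it once.

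\emph{Two observations.} Put $U_\ell=T[\ell+1\gets u_{\ell+1}]\cdots[t_1\gets u_{t_1}]$. Suppose that $f$ has a decision tree of depth at most $2s$ on $X(\ell-1,t_1]$. For $J\subseteq[W]$ with $|J|\le2s$, let
\[
f_J(I)=\bigwedge_{v\in V(u_\ell|_J)}f(I[\ell\gets v]).
\]
\begin{enumerate}
\item[(a)] If $f(U_{\ell-1})=1$, then $f_J(U_\ell)=1$ for some~$J$. Take for $J$ the registers of layer~$\ell$ whose marked cells the tree queries on $U_{\ell-1}$.
\item[(b)] For every~$J$, if $I$ agrees with $T$ outside $X(\ell,t_1]$ and $f_J(I)=1$, then $f(I[\ell\gets u_\ell])=1$. To see this, run the tree on $I[\ell\gets u_\ell]$, and replace by~$1$ all entries of $u_\ell$ that are neither queried nor in~$J$. This gives a vector of $V(u_\ell|_J)$ that leads to the same leaf.
\end{enumerate}

\emph{Merging the certificates.} Fix~$G$. We show by induction on~$\ell$ that for every small $Z$ with $|Z|\le2^{\ell-t_0-1}$ and $G^{t_1}(T[z])=0$ for all $z\in Z$, some faithful $H\in\mathcal H_\ell(G,Z)$ has the following properties:
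\begin{enumerate}
\item[(i)] $H(U_\ell)=1$.
\item[(ii)] If $I$ agrees with $T$ outside $X(\ell,t_1]$ and $H(I)=1$, then $G^\ell(I[z])=0$ for all $z\in Z$.
\end{enumerate}

Let $\ell=t_0+1$ and $Z=\{z\}$. Some conjunct~$g$ of $G$ satisfies $g^{t_0}(U_{t_0}[z])=g^{t_1}(T[z])=0$. Apply (a) to the function $I\mapsto\neg g^{t_0}(I[z])$, and let $H$ be the member with $w=u_\ell|_J$. Then (i) holds. If $H(I)=1$, then one of its disjuncts is true. By~(b), the corresponding conjunct $g'$ satisfies $(g')^\ell(I[z])=0$, which gives~(ii).

Let $\ell>t_0+1$. Write $Z=Z'\cup Z''$ as in the definition, and take $H'$ and $H''$ from the induction hypothesis. By~\eqref{eq:shallow}, the function $f=H'\land H''$ has a decision tree of depth at most $2s$ on $X(\ell-1,t_1]$, and $f(U_{\ell-1})=1$. Choose $J$ by~(a). Then $H=f_J$ is a faithful member that satisfies~(i). If $H(I)=1$, then (b) shows that $H'$ and $H''$ are both true at $I[\ell\gets u_\ell]$. Their property~(ii) gives $G^\ell(I[z])=G^{\ell-1}(I[\ell\gets u_\ell][z])=0$ for all $z\in Z$.

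Finally, take $\ell=t_1-1$. Since $2^{h-2}\ge3s$, the size condition holds for every small~$Z$. By~\eqref{eq:shallow}, the function $H$ has a decision tree of depth at most~$s$ on the marked cells of layer~$t_1$. Let $J$ be the set of registers it queries on $U_{t_1-1}=T[t_1\gets u_{t_1}]$. By~(i), we have $H(T[t_1\gets v])=1$ whenever $v$ agrees with $u_{t_1}$ on~$J$. Now (ii) proves the claim.
\end{proof}

We return to the proof of Lemma~\ref{lem:invariant}. For $G\in\mathcal G$ and $w\in[M]^J$ with $|J|\le s$, define
\[
G_w(I)=\bigvee_{v\in[M]^W\text{ extending }w}G^{t_1-1}(I[t_1\gets v]).
\]
These are $O(M^{2s})$ simple functions, and their family is determined by $u_1,\dots,u_{t_1-1}$. By Lemma~\ref{lem:hidden}, almost surely none of them has a long trace at~$T$ within $X(t_1,D]$. Assume this, together with \eqref{eq:ih} and the conclusion of Claim~\ref{claim:certificate}.

Suppose that some $G\in\mathcal G$ has $\DT_{X(t_1,D]}(G^{t_1})>s$, and choose one with as few conjuncts as possible. By~\eqref{eq:ih}, this depth is at most~$2s$. Lemma~\ref{lem:greedy} gives a long trace $(\beta_1,\alpha_1,\dots,\beta_r,\alpha_r)$ of $G^{t_1}$ at~$T$ within $X(t_1,D]$. For every $q\in[r]$ and every cell $c$ of~$\beta_q$, consider the two patches
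\[
\alpha_1\cup\dots\cup\alpha_{q-1}\cup\beta_q
\qquad\text{and}\qquad
\alpha_1\cup\dots\cup\alpha_{q-1}\cup(\beta_q-c).
\]
Applied to~$T$, one of them makes $G^{t_1}$ false and the other makes it true. Let $Z$ collect the false one of each pair. The set $Z$ is small.

Take $J$ from Claim~\ref{claim:certificate} and put $w=u_{t_1}|_J$. Then $G_w(T[z])=0$ for all $z\in Z$. Also, $G_w\ge G^{t_1}$ everywhere, because $u_{t_1}$ extends~$w$. Hence $G_w$ agrees with $G^{t_1}$ on both members of every pair. Our trace is therefore also a trace of $G_w$ at~$T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
Suppose that the circuit solves table evaluation, and let $g$ be its output gate. For large~$M$, Lemma~\ref{lem:invariant} provides $T$ and $u_1,\dots,u_D$ with $\DT_{X(D-1,D]}(g^{D-1})\le s$.

On the input $T[1\gets u_1]\cdots[D-1\gets u_{D-1}][D\gets v]$, the computation passes through the states $u_1,\dots,u_{D-1},v$. So $g^{D-1}(T[D\gets v])=1$ holds exactly for $v=(1,\dots,1)$. A decision tree for this function has depth $W>s$, a contradiction.
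\end{proof}

\end{document}
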